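# Bounded transforms and boundary conditions in relative $K$-homology

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how fast the commutators of a symmetric operator must decay for its bounded transform to be a relative $K$-homology cycle: the rate $o(1/\log\log\mu)$ suffices and $O(1/\log\log\mu)$ does not. For elliptic and Heisenberg-elliptic differential operators of any order, we extend the Baum-Douglas-Taylor index theorem to relatively compact open sets with arbitrary boundary. For regular open sets, and bracket generating filtrations in the Heisenberg case, we prove that the boundary class is a complete obstruction: every lift of the relative class to the closure is the class of a boundary condition.

**MSC Classification:** 19K56, 58J32, 19K35, 58B34, 47B47.

## 1 Introduction

This paper concerns the $K$-homology of differential operators on domains with boundary. An elliptic operator $D$ on a compact manifold $\overline\Omega$ with boundary has a class $[D]\in K^0(C_0(\Omega))$, and this group sits in the exact sequence
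$$K^0(C(\partial\Omega))\to K^0(C(\overline\Omega))\to K^0(C_0(\Omega))\xrightarrow{\ \partial\ }K^1(C(\partial\Omega)).\tag{1.1}$$
Baum, Douglas and Taylor [4] computed $\partial[D]$ for first-order operators, and their method was abstracted into relative spectral triples in [12].

Fries [13] combined these with the higher-order triples of [15] and proved two main results. The first, [13, Theorem 1.1], says that the bounded transform of a higher-order relative spectral triple is a relative $K$-cycle. The second, [13, Theorem 1.5], says that for a classically elliptic $D$ of any order and smooth $\partial\Omega$,
$$\partial[D]=\varphi_*\big([E_+(D)]\cap[S^*\partial\Omega]\big).\tag{1.2}$$
Here $\varphi\colon S^*\partial\Omega\to\partial\Omega$ is the projection and $E_+(D)$ is the range of the principal symbol of the Calderón projector. He also observed that $\partial[D]$ obstructs boundary conditions that define $K$-cycles for $C(\overline\Omega)$. We find the optimal commutator hypothesis in the first result, remove smoothness and classical ellipticity from the second, and prove the converse of the observation.

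We call a triple *weak* if it satisfies the axioms of [13, Definition 2.8] except the one involving the order (see Definition 2.1). The decay of a commutator is measured by
$$\omega_a(\mu)=\big\|[\mathcal D,a](\mu^2+\mathcal D^*\mathcal D)^{-1/2}\big\|.$$
Order $m\ge1$ gives $\omega_a(\mu)=O(\mu^{-1/m})$. The weakest condition considered in [13, Remark 3.11] forces $\int^\infty\omega_a(\mu)\,d\mu/\mu<\infty$, and hence $\omega_a(\mu)=o(1/\log\mu)$.

**Theorem 1.1** (Optimal condition for the bounded transform). *Let $(\mathcal J\triangleleft\mathcal A,\mathcal H,\mathcal D)$ be a weak relative spectral triple for $J\triangleleft A$, and let $F=\mathcal D(1+\mathcal D^*\mathcal D)^{-1/2}$.*

1. *The operators $j(F-F^*)$, $j(1-F^2)$ and $[F,j]$ are compact for all $j\in J$.*
2. *For $a=a^*\in\mathcal A$, the commutator $[F,a]$ is compact under each of the following conditions:*
   - *(a) $\omega_a(\mu)=o(1/\log\log\mu)$ as $\mu\to\infty$;*
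   - *(b) $[\mathcal D,a](1+\mathcal D^*\mathcal D)^{-1/2}$ lies in a Schatten class $S_p$ with $p<\infty$;*
   - *(c) $a\operatorname{Dom}\mathcal D^*\subseteq\operatorname{Dom}\mathcal D^*$.*

   *If each self-adjoint $a\in\mathcal A$ satisfies one of them, then $F$ is a relative $K$-cycle.*
3. *There is a weak relative spectral triple with $(1+\mathcal D^*\mathcal D)^{-1}$ compact and $\omega_a(\mu)=O(1/\log\log\mu)$ for all $a\in\mathcal A$, for which $F$ is not a relative $K$-cycle.*

By (c), the Baaj-Julg theorem [3] for self-adjoint $\mathcal D$ needs only relatively compact commutators. The proof of Theorem 1.1 replaces the usual resolvent integral by triangular truncation. The double logarithm has the same origin as in Aleksandrov and Peller's sharp form of Kato's inequality [1]. The matrices in part 3 are modelled on McIntosh's counterexample to the square root problem [22].

We consider differential operators $D\colon C^\infty(M;E_0)\to C^\infty(M;E_1)$ of order $m\geq1$ of two types.

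- **(E)** $M$ is any manifold and $D$ is classically elliptic.
- **(H)** $M$ is a closed filtered manifold, $m$ is the Heisenberg order, and both $D$ and $D^\dagger$ satisfy the Rockland condition [9].

For closed $M$, let $\pi\colon\widehat M\to M$ be the fiberwise one-point compactification of $T^*M$, which is a closed spin$^c$ manifold. Write $\widehat X=\pi^{-1}(X)$ for $X\subseteq M$. The symbol of $D$ defines a $K$-theory class $\widehat\sigma_D$ on $\widehat M$ (see Section 3.2). We let $[\partial\widehat\Omega]$ be the image of the fundamental class of $\widehat\Omega$ under the boundary map.

**Theorem 1.2** (The boundary map on arbitrary open sets). *Let $D$ be of type (E) or (H) and let $\Omega\Subset M$ be any open set. Let $\Omega'\Subset\Omega$ be open with smooth boundary $\Sigma$, and put $Z=\overline\Omega\setminus\Omega'$.*

1. *If $M$ is closed, then*
$$\partial[D]=\pi_*\big(\widehat\sigma_D|_{\partial\widehat\Omega}\cap[\partial\widehat\Omega]\big)\quad\text{in}\quad K^1(C(\partial\Omega)).$$
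2. *If $D$ is of type (E) and $g\colon Z\to\partial\Omega$ is a retraction, then*
$$\partial[D]=(g\circ\varphi)_*\big([E_+(D)]\cap[S^*\Sigma]\big).$$
3. *Let $P$ be the projection onto $\operatorname{Ker}D_{\max}\subseteq L^2(\Omega;E_0)$, and let $\alpha\in M_N(C(\overline\Omega))$ be invertible on $Z$. In type (E) and for closed $M$, respectively, $\operatorname{ind}(P\alpha P)$ equals*
$$\int_{S^*\Sigma}\operatorname{ch}(\varphi^*\alpha)\operatorname{ch}(E_+(D))\operatorname{Td}(S^*\Sigma)\qquad\text{and}\qquad\int_{\widehat\Sigma}\operatorname{ch}(\pi^*\alpha)\operatorname{ch}(\widehat\sigma_D)\operatorname{Td}(\widehat\Sigma).$$

For large enough $\Omega'$, part 3 applies to every $\alpha$ that is invertible on $\partial\Omega$, and part 2 applies to every boundary that is locally a continuous graph. Characteristic points are allowed in type (H). We deduce Theorem 1.2 by naturality from (1.2) and the index theorems in [6, 14].

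A *realization* of $D$ is a closed operator $D_e$ with $D_{\min}\subseteq D_e\subseteq D_{\max}$. We call it *admissible* if $F_e=D_e(1+D_e^*D_e)^{-1/2}$ is unitary modulo compact operators and commutes with $C(\overline\Omega)$ modulo compact operators. It then has a class $[D_e]\in K^0(C(\overline\Omega))$.

**Theorem 1.3** (The boundary class is the only obstruction). *Let $\dim M\ge2$, and let $D$ be of type (E), or of type (H) with $T^{-1}M$ bracket generating. Let $\Omega\Subset M$ be the interior of its closure. Then a class $x\in K^0(C(\overline\Omega))$ is the class of an admissible realization if and only if $x$ restricts to $[D]$. In particular, an admissible realization exists if and only if $\partial[D]=0$.*

Example 4.4 shows that the hypothesis on $\Omega$ cannot be dropped.

Two earlier results are close to Theorem 1.3. Engel and Lyko [11] prove that local, self-adjoint, regular boundary conditions on Lipschitz domains define absolute $K$-cycles, when such conditions are given. Gong [17] treats first-order operators on smooth domains, following Atiyah and Bott [2] and a conjecture of Baum and Douglas. He obtains an elliptic pseudo-differential boundary condition from $\partial[D]=0$, after stabilizing $D$ if $4\le\dim M\le7$. Theorem 1.3 needs no stabilization and reaches every lift. Its boundary conditions are in general not pseudo-differential, so it does not decide that conjecture in the remaining dimensions.

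The paper has three further sections. Section 2 is operator theoretic and proves Theorem 1.1. Section 3 fixes the geometric setting and proves Theorem 1.2. Section 4 applies the tools of Section 2 to prove Theorem 1.3.

### Comments on notation

We write $X\sim Y$ if $X-Y$ is compact, and $\lesssim$ for an inequality up to a constant. The norm of $S_p$ is $\|\cdot\|_p$, and the graph norm of $D$ is $\|\cdot\|_D$. The formal adjoint of $D$ is $D^\dagger$. Representations are usually suppressed.

## 2 The bounded transform without an order

### 2.1 Weak relative spectral triples

This subsection reduces the commutator $[F,a]$ to a Sylvester equation.

**Definition 2.1.** Let $J\triangleleft A$ be $C^*$-algebras represented on a separable Hilbert space $\mathcal H$, with dense $*$-subalgebras $\mathcal A\subseteq A$ and $\mathcal J\subseteq J\cap\mathcal A$. Let $\mathcal D$ be closed, densely defined and symmetric, and put $L=(1+\mathcal D^*\mathcal D)^{-1/2}$. We call $(\mathcal J\triangleleft\mathcal A,\mathcal H,\mathcal D)$ a *weak relative spectral triple* if for all $a\in\mathcal A$ and $j\in\mathcal J$,
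$$a\operatorname{Dom}\mathcal D\subseteq\operatorname{Dom}\mathcal D,\qquad j\operatorname{Dom}\mathcal D^*\subseteq\operatorname{Dom}\mathcal D,\qquad jL\sim0,\qquad[\mathcal D,a]L\sim0.$$
It is *even* if $\mathcal H$ is graded, $A$ acts by even operators and $\mathcal D$ is odd.

We have $\operatorname{Ran}L=\operatorname{Dom}\mathcal D$, $F=\mathcal DL$ and $F^*F+L^2=1$. Symmetry of $\mathcal D$ gives $LF=F^*L$. Since $FL=(1+\mathcal D\mathcal D^*)^{-1/2}F$, the operator $F$ maps $\operatorname{Dom}\mathcal D$ into $\operatorname{Dom}\mathcal D^*$, and $F^*$ maps $\operatorname{Dom}\mathcal D^*$ into $\operatorname{Dom}\mathcal D$.

**Lemma 2.2.** *For $a=a^*\in\mathcal A$, put $C=[\mathcal D,a]L$, $b=L^{-1}aL$, $Y=b-a$ and $\kappa=b-b^*$. Then*
$$[F,a]=C-FY,\qquad F^*aF+LaL-a=Y-F^*C,$$
$$\kappa=F^*C-C^*F,\qquad LY+YL=\kappa L.$$

*Proof.* The operator $b$ is bounded by the closed graph theorem. It satisfies $Lb=aL$ and $Fb=aF+C$, and the latter gives the first identity. Next,
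$$b=F^*Fb+L^2b=F^*aF+F^*C+LaL,$$
which gives the second and third. Finally $La=b^*L$, so $LY+YL=bL-La=\kappa L$. ∎

### 2.2 Dyadic blocks and Sylvester's equation

In this subsection $L$ is any positive injective contraction. For $n\ge0$, let $P_n$ be its spectral projection for $(2^{-n-1},2^{-n}]$. Put $Q_N=\sum_{n\ge N}P_n$ and $X_{kn}=P_kXP_n$.

We say that a bounded operator $X$ has *small blocks* if every $X_{kn}$ is compact and $\|X_{n+d,n}\|\to0$ as $n\to\infty$ for each $d\in\mathbb Z$. Equivalently, each diagonal $\sum_nX_{n+d,n}$ is compact. Compact operators have small blocks.

Let $\mathcal B$ be the $*$-algebra of bounded $X$ such that $X$ and $X^*$ preserve $\operatorname{Ran}L$. For $X\in\mathcal B$ the operator $X^\sharp=L^{-1}XL$ is bounded, and $X\mapsto X^\sharp$ is multiplicative.

**Lemma 2.3.** *Let $X\in\mathcal B$.*

1. *If $X$ has small blocks, then $X$ is compact.*
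2. *If $Z$ has small blocks, then so does $XZ$.*
3. *If $X$ is compact, then $X^\sharp$ has small blocks.*

*Proof.* Boundedness of $X^\sharp$ and $(X^*)^\sharp$ gives $\|X_{kn}\|\lesssim2^{-|k-n|}$. So $X$ is the norm convergent sum of its diagonals, which proves 1. Part 2 follows from $(XZ)_{kn}=\sum_lX_{kl}Z_{ln}$ and dominated convergence. Part 3 follows from $(X^\sharp)_{kn}=L^{-1}X_{kn}L$, which has norm at most $2^{k-n+1}\|X_{kn}\|$. ∎

We use two facts about the truncation $\mathcal TX=\sum_{k>n}X_{kn}$. On $N\times N$ block matrices its norm is at most $\lceil\log_2N\rceil$, by repeated bisection [21]. For $1<p<\infty$ it is bounded on $S_p$ by a constant depending only on $p$ [16]. Part 3 of the next lemma is essentially due to Davies [10].

**Lemma 2.4.** *Let $X$ and $Y$ be bounded operators with $LY+YL=XL$.*

1. *If $X$ has small blocks, then so does $Y$.*
2. *If $X$ is compact and $\|Q_NXQ_N\|=o(1/\log N)$, then $Y$ is compact.*
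3. *If $X\in S_p$ with $1<p<\infty$, then $\|Y\|_p\le c_p\|X\|_p$, where $c_p$ depends only on $p$.*

*Proof.* On each block the equation has the unique solution
$$Y_{kn}=\int_0^\infty e^{-tL}X_{kn}Le^{-tL}\,dt,$$
and the integral converges in norm. The operator $Y-X$ satisfies the same equation with right-hand side $-LX$. Hence
$$\|Y_{kn}\|\le2\min(1,2^{k-n})\|X_{kn}\|,\qquad\|(Y-X)_{kn}\|\le2^{1+n-k}\|X_{kn}\|,$$
both in operator norm and in $S_p$. This proves 1.

These estimates also show that the $d$-th diagonal of $Y-\mathcal TX$ has norm at most $2^{1-|d|}$ times that of the $d$-th diagonal of $X$. Summing over $d$ proves 3. It also reduces 2 to showing that the blocks of $\mathcal TX$ are those of a compact operator.

Put $N_{-1}=0$ and $N_l=2^{2^l}$ for $l\ge0$. Let $\Pi_l=Q_{N_l}-Q_{N_{l+1}}$ and $\varepsilon_l=\|Q_{N_l}XQ_{N_l}\|=o(2^{-l})$. Blockwise,
$$\mathcal TX=\sum_l\mathcal T(\Pi_lX\Pi_l)+\sum_lQ_{N_{l+1}}X\Pi_l.$$
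The first sum is an orthogonal sum of compact operators of norm at most $2^{l+1}\varepsilon_l$, which tends to $0$. The terms of the second sum are compact, with norms at most $\varepsilon_l$, which is summable. ∎

The following consequence is needed in Section 4.

**Lemma 2.5.** *Let $1<p<\infty$, and let $G_s=\Phi_s|G_s|$, $s\in[0,1]$, be a norm continuous path of injective compact operators. Suppose that $x'G_s=G_sx_s$ for bounded operators $x'$ and $x_s$, and put $y_s=\Phi_s^*x'\Phi_s$. If $x_s-x_s^*$ and $y_s-y_s^*$ are continuous paths in $S_p$, then so is $y_s-x_s$.*

*Proof.* Put $L_s=|G_s|$, which we may assume to be a contraction. Then $y_sL_s=L_sx_s$. So $Y_s=y_s^*-x_s$ satisfies $L_sY_s+Y_sL_s=X_sL_s$, where
$$X_s=(x_s^*-x_s)-(y_s-y_s^*).$$
By Lemma 2.4, $Y_s\in S_p$. It remains to show that $Y_s$ is continuous.

Fix $s_0$ and $\varepsilon>0$. The operators $L_{s_0}Z+ZL_{s_0}$ with $Z\in S_p$ include all finite matrices in an eigenbasis of $L_{s_0}$. So there is a $Z\in S_p$ such that $\|X_s-(L_sZ+ZL_s)\|_p<\varepsilon$ at $s=s_0$, and hence for $s$ near $s_0$. The operator $ZL_s$ solves the equation with $L_sZ+ZL_s$ in place of $X_s$. Lemma 2.4 gives $\|Y_s-ZL_s\|_p\le c_p\varepsilon$ near $s_0$, and $ZL_s$ is continuous in $S_p$. ∎

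### 2.3 Relative $K$-cycles from weak triples

We now prove the two positive parts of Theorem 1.1.

*Proof of Theorem 1.1(2).* In the notation of Lemma 2.2, $C$ and $\kappa$ are compact, and it suffices to show that $Y$ is compact.

In case (a), functional calculus gives $\|CQ_N\|\le\sqrt2\,\omega_a(2^N)$. Hence $\|Q_N\kappa Q_N\|=o(1/\log N)$, and Lemma 2.4(2) applies.

In case (b), $\kappa\in S_p$, where we may assume $p>1$. Lemma 2.4(3) gives $Y\in S_p$.

In case (c), the self-adjoint operator $F^*aF+LaL-a$ preserves $\operatorname{Dom}\mathcal D$, so it lies in $\mathcal B$. It equals $Y-F^*C$, which has small blocks by Lemma 2.4(1). By Lemma 2.3 it is compact, and so is $Y$. ∎

*Proof of Theorem 1.1(1).* By density we may take $j=j^*\in\mathcal J$. Case (c) applies to $j$, so $[F,j]\sim0$ and $j^\sharp\sim j$. Both $jF$ and $F^*j$ preserve $\operatorname{Dom}\mathcal D$, so they lie in $\mathcal B$. From $F^*L=LF$ we get $(F^*j)^\sharp=Fj^\sharp\sim Fj$.

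Since $jL\sim0$, we have $F^*jFj\sim j^2$, and the operator $K=(F^*j)(jF)-j^2\in\mathcal B$ is compact. Moreover $K^\sharp\sim Fj(jF)^\sharp-j^2$. Multiplying by $F^*j$ gives
$$F^*j\,K^\sharp\sim(j^3F)^\sharp-F^*j^3.$$
The left-hand side has small blocks by Lemma 2.3.

Put $X=j^3F-F^*j^3\in\mathcal B$. Since $(F^*j^3)^\sharp\sim j^3F$, we have
$$X+X^\sharp\sim(j^3F)^\sharp-F^*j^3,$$
so $X+X^\sharp$ has small blocks. Now apply Lemma 2.4(1) to the adjoint of the equation $LX+XL=L(X+X^\sharp)$. It shows that $X$ has small blocks, so $X$ is compact.

Thus $j^3(F-F^*)\sim0$. As $j$ lies in the closed left ideal generated by $j^3$, also $j(F-F^*)\sim0$. Finally, $j(1-F^2)=jL^2+j(F^*-F)F\sim0$. ∎

### 2.4 Optimality of the rate

This subsection constructs the counterexample, as a direct sum of block Jacobi operators.

*Proof of Theorem 1.1(3).* Fix $N\ge2$. Define $N\times N$ matrices $\kappa$ and $a_0$ with zero diagonal, and a diagonal matrix $w_0$, by
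$$\kappa_{il}=\frac1{(i-l)\log N},\qquad(a_0)_{il}=\frac{\kappa_{il}}{2^{i-l}-2^{l-i}},\qquad w_0=\operatorname{diag}(2^{N+i})_{i=1}^N.$$
Hilbert's inequality gives $\|\kappa\|\le\pi/\log N$. The matrix $a_0$ is real symmetric with $\|a_0\|\lesssim1/\log N$.

The matrix $b=w_0a_0w_0^{-1}$ satisfies $b-b^*=\kappa$. Its real part $h=(b+b^*)/2$ has off-diagonal entries
$$h_{il}=\frac{\coth(|i-l|\log2)}{2|i-l|\log N}.$$
Row sums show that $\|h\|$ is bounded in $N$. Testing on the constant vector gives $\liminf_N\|h\|\ge1$.

Let $t\ge2\cdot4^N$ and $w_k=t^k$ for $k\ge1$. On $\ell^2(\mathbb N_0;\mathbb C^N)$ put $w=\bigoplus_kw_k$ and
$$(\mathcal D_Nu)_k=w_{k-1}u_{k-1}+w_ku_{k+1},\qquad a_N=a_0\oplus h\oplus h\oplus\cdots,$$
where $u_{-1}=0$. With $\delta=4^N/t\le1/2$, we have
$$(1-\delta)\|wu\|\le\|\mathcal D_Nu\|\le(1+\delta)\|wu\|.\tag{2.1}$$
So $\mathcal D_N$ is closed and symmetric on $\operatorname{Dom}w$, which $a_N$ preserves. The operator $L=(1+\mathcal D_N^*\mathcal D_N)^{-1/2}$ is compact with norm at most $2^{1-N}$.

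The only nonzero components of $[\mathcal D_N,a_N]u$ are $\frac12w_0\kappa u_1$ in position $0$ and $\frac12\kappa w_0u_0$ in position $1$. The commutator therefore has finite rank, and
$$\big\|[\mathcal D_N,a_N](\mu^2+\mathcal D_N^*\mathcal D_N)^{-1/2}\big\|\le\frac\pi{\log N}\min(2,4^N/\mu).\tag{2.2}$$

We now choose $t$. In this paragraph, indices refer to positions in $\mathbb N_0$. By (2.1), $L^2$ lies between the two operators $(1+(1\pm\delta)^2w^2)^{-1}$. So $L\to(1+w_0^2)^{-1/2}\oplus0$ in norm as $t\to\infty$. Also $\|w_2L_{20}\|\le2$, so $\|w_1L_{20}\|\le2/t$. The $(1,0)$ entry of $F_N=\mathcal D_NL$ is $w_0L_{00}+w_1L_{20}$, which therefore tends to $w_0(1+w_0^2)^{-1/2}$. Fix $t$ so large that $\|(F_N)_{10}-1\|\le1/N$. Since $[F_N,a_N]_{10}=(F_N)_{10}a_0-h(F_N)_{10}$, we obtain
$$\liminf_N\|[F_N,a_N]\|\ge1.$$

Put $\mathcal D=\bigoplus_N\mathcal D_N$ and $a=\bigoplus_Na_N$, graded by the parity of $k$. Then $(1+\mathcal D^*\mathcal D)^{-1}$ is compact and $[F,a]$ is not. By (2.2), $[\mathcal D,a](1+\mathcal D^*\mathcal D)^{-1/2}$ is compact. Treating $4^N\le\sqrt\mu$ and $4^N>\sqrt\mu$ separately in (2.2) gives $\omega_a(\mu)=O(1/\log\log\mu)$.

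The operator $a$ is bounded for the norms $\|\mathcal Du\|+\mu\|u\|$, uniformly in $\mu\ge1$. By the Leibniz rule, both commutator properties therefore pass to polynomials in $a$. Let $\mathcal J$ be the algebra of even finite matrices, let $\mathcal A=\mathbb C[a]+\mathcal J$, and let $J$ and $A$ be their closures. This is the required triple. ∎

## 3 The boundary map on arbitrary open sets

### 3.1 The geometric setting

This subsection collects what we need from [13] and shows that the class $[D]$ is local.

Let $D$ be of type (E) or (H), and let $\Omega\Subset M$ be open. Put $\mathcal H_i=L^2(\Omega;E_i)$. The operator $D_{\min}$ is the closure of $D$ on $C_c^\infty(\Omega;E_0)$, and $D_{\max}=(D^\dagger_{\min})^*$. Write
$$K=\operatorname{Ker}D_{\max},\qquad K^\dagger=\operatorname{Ker}D^\dagger_{\max},\qquad\mathcal D=\begin{pmatrix}0&D^\dagger_{\min}\\D_{\min}&0\end{pmatrix}.$$
Then $\mathcal D$ defines a higher-order relative spectral triple for $C_0(\Omega)\triangleleft C(\overline\Omega)$, with $(1+\mathcal D^*\mathcal D)^{-1}$ compact [13, Section 2]. In type (E) this uses only elliptic estimates near $\overline\Omega$. In particular, $D_{\min}$ and $D^\dagger_{\min}$ have closed range and finite-dimensional kernel.

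We use two results from [13].

- If $\mathcal D\subseteq\mathcal D_e\subseteq\mathcal D^*$ with $\mathcal D_e$ closed, then the bounded transforms of $\mathcal D$ and $\mathcal D_e$ agree modulo compact operators after multiplication by any $j\in C_0(\Omega)$ [13, Lemma 3.7]. In particular, the class of an admissible realization restricts to $[D]$.
- The projections $P_K$ and $P_{K^\dagger}$ commute with $C(\overline\Omega)$ modulo compact operators. Compression by them defines Busby invariants of $C(\partial\Omega)$, and by [13, Lemma 3.14],
$$\partial[D]=[P_K]=-[P_{K^\dagger}].\tag{3.1}$$

**Lemma 3.1.** *If $\Omega'\subseteq\Omega$ is open, then the class $[D]_\Omega$ restricts to $[D]_{\Omega'}$.*

*Proof.* Write $F_\Omega$ for the bounded transform of $\mathcal D$ on $\Omega$, extended by zero. It suffices to show that $j(F_\Omega-F_{\Omega'})\sim0$ for $j\in C_c(\Omega')$.

Suppose first that $\partial\Omega'$ is a null set. The minimal operator on $\Omega\setminus\partial\Omega'$ is then a direct sum over $\Omega'$ and $\Omega\setminus\overline{\Omega'}$, and the operator on $\Omega$ lies between it and its adjoint. The claim follows from the first result above. In general, compare both $F_\Omega$ and $F_{\Omega'}$ with $F_{\Omega''}$, where $\Omega''\Subset\Omega'$ is a smooth domain containing $\operatorname{supp}j$. ∎

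### 3.2 The boundary formula

We recall the index theorem on a closed manifold $M$ and deduce Theorem 1.2.

In type (E), let $\sigma_D\in K^0(T^*M)$ be the class of the principal symbol. In type (H), let $\sigma_D$ be the preimage of the class of the Heisenberg symbol under the Connes-Thom isomorphism $K^0(T^*M)\to K_0(C^*(T_HM))$. Let $\widehat\sigma_D$ be the extension of $\sigma_D$ by zero to $\widehat M$. Then
$$[D]_M=\pi_*\big(\widehat\sigma_D\cap[\widehat M]\big)\quad\text{in}\quad K^0(C(M)).\tag{3.2}$$
For type (E), see [6]. For type (H), see [14, Theorem 4] and the identity preceding it; the contact case is in [5].

*Proof of Theorem 1.2.* By Lemma 3.1 and (3.2), $[D]_\Omega=\pi_*(\widehat\sigma_D\cap[\widehat\Omega])$. The boundary map commutes with $\pi_*$ and with cap products by vector bundles on the closure of $\widehat\Omega$. This proves part 1.

The extension
$$0\to C_0(\Omega')\to C(\overline\Omega)\to C(Z)\to0$$
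maps to the extensions defining the boundary maps of both $\Omega$ and $\Omega'$. By naturality and Lemma 3.1,
$$\partial[D]_\Omega\ \text{ and }\ \partial[D]_{\Omega'}\ \text{ have the same image in }K^1(C(Z)).\tag{3.3}$$
Applying $g_*$ to (3.3) and using (1.2) on $\Omega'$ proves part 2.

By (3.1), $\operatorname{ind}(P\alpha P)$ is the pairing of $\alpha|_{\partial\Omega}$ with $\partial[D]_\Omega$. Since $\alpha$ is invertible on $Z$, (3.3) allows us to replace $\Omega$ by $\Omega'$. The first formula in part 3 is then [13, Theorem 1.6].

For the second formula, apply part 1 to $\Omega'$. By [4], $[\partial\widehat{\Omega'}]$ is the fundamental class of the closed spin$^c$ manifold $\widehat\Sigma$. The cohomological formula for the odd index pairing, with the conventions of [13, Section 4], completes the proof. ∎

## 4 Lifting the relative class by boundary conditions

This section proves Theorem 1.3. Necessity was noted in Section 3.1, and the case $\partial\Omega=\emptyset$ is trivial. We therefore assume $\partial\Omega\neq\emptyset$.

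Let $H=TM$ in type (E) and $H=T^{-1}M$ in type (H). For every differential operator $P$ of order at most $m$, in the respective sense, the maximal estimate
$$\|Pu\|\lesssim\|u\|_D\tag{4.1}$$
holds on $C_c^\infty(\Omega;E_0)$ [9]. Hörmander's estimate [19] bounds some Sobolev norm $\|u\|_{H^\varepsilon}$, $\varepsilon>0$, by $\|u\|$ and the first derivatives of $u$ along $H$. For smooth $a$ we obtain
$$\|u\|_{H^\varepsilon}+\|[D,a]u\|_{H^\varepsilon}\lesssim\|u\|_D.\tag{4.2}$$
The same estimates hold for $D^\dagger$. Hence there is a $p\in(1,\infty)$ such that $(1+\mathcal D^*\mathcal D)^{-1/2}$ and $[\mathcal D,a](1+\mathcal D^*\mathcal D)^{-1/2}$ lie in $S_p$.

From now on, we put
$$L=(1+D_{\min}^*D_{\min})^{-1/2},\qquad F=D_{\min}L\colon\mathcal H_0\to\mathcal H_1.$$
By Lemmas 2.2 and 2.4, every real smooth function $a$ satisfies
$$L^{-1}aL-a\in S_p,\qquad Fa\sim aF.\tag{4.3}$$

### 4.1 Solutions concentrating at a boundary point

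This subsection shows that the Busby invariants in (3.1) are injective. It contains the only use of the hypothesis on $\Omega$.

**Lemma 4.1.** *For each $y\in\partial\Omega$ there is a weakly null sequence of unit vectors $u_l\in K$ with $\|(a-a(y))u_l\|\to0$ for all $a\in C(\overline\Omega)$. The same holds for $K^\dagger$.*

*Proof.* It suffices to find unit vectors in $K$ whose mass concentrates at $y$. The set of points where this is possible is closed. So it suffices to find one such point in each connected coordinate neighborhood $O$ of a boundary point.

The set $\overline\Omega\cap O$ is neither empty nor all of $O$, because $\Omega$ is the interior of its closure. By Bony's theorem [7, Théorème 2.1], a relatively closed set is invariant under the flow of a vector field that is tangent to every exterior touching ball at the point of contact. By Chow's theorem, $\overline\Omega\cap O$ is not invariant under all sections of $H$. So there is a ball in $O\setminus\overline\Omega$, with center $c$, touching $\overline\Omega$ at a point $z\in O\cap\partial\Omega$, and a section $X$ of $H$ transversal to the ball at $z$.

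Put $r(x)=(x-c)\cdot(x-z)$. Then $r\ge\frac12|x-z|^2$ on $\overline\Omega\cap O$. We may assume $Xr=1$ near $z$.

Let $\sigma(x,\xi)$ be the classical symbol of $D$ of order $m$. It is invertible whenever $\xi|_H\ne0$. In type (H), this is the Rockland condition in the one-dimensional representations. Since $\dim M\ge2$, the rank of $H$ is at least $2$. Choose $\xi$ such that $\xi$ and $dr$ are linearly independent on $H_z$. The polynomial $\tau\mapsto\det\sigma(z,\xi+\tau\,dr)$ is then nonconstant and has no real zero. After multiplying $\xi$ by a nonzero real number, it has a zero with $\operatorname{Im}\tau=1$. Let $v$ be a nonzero vector in the corresponding kernel.

Let $\chi$ be a cutoff function equal to $1$ near $z$ and supported in a small neighborhood $O'$ of $z$. Put
$$u_\lambda=\chi e^{i\lambda(\xi\cdot x+\tau r)}v,\qquad I(\lambda)=\int_{\Omega\cap O'}e^{-2\lambda r}\,dx.$$
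Since $z\in\overline\Omega$, the function $h(\lambda)=-\lambda^{-1}\log I(\lambda)$ tends to $0$. The contribution to $I(\lambda)$ from outside any neighborhood of $z$ is exponentially small. So $\|u_\lambda\|^2$ is comparable to $I(\lambda)$, and $u_\lambda/\|u_\lambda\|$ concentrates at $z$. On $\Omega\cap O'$ we also have
$$|Du_\lambda|\lesssim(\lambda^mr^{1/2}+\lambda^{m-1})e^{-\lambda r}.$$

Since $K^\perp=\operatorname{Ran}D^\dagger_{\min}$ is closed,
$$\operatorname{dist}(u_\lambda,K)\lesssim\sup\big\{|\langle Du_\lambda,w\rangle|:w\in C_c^\infty(\Omega;E_1),\ \|w\|_{D^\dagger}\le1\big\}.$$
We bound the right-hand side in two ways. Hardy's inequality along $X$, iterated $m$ times, and (4.1) bound $r^{-m}w$ in $L^2(\Omega\cap\operatorname{supp}\chi)$. By (4.2) and the Sobolev embedding, $w$ is also bounded in the dual of $L^{2\theta}$ for some $\theta\in(\frac12,1)$. Hence
$$\operatorname{dist}(u_\lambda,K)^2\lesssim\min\big(\lambda^{-1}I(\lambda/2),\ \lambda^{2m}I(\theta\lambda)^{1/\theta}\big).$$

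Suppose that $I(\lambda)\lesssim\operatorname{dist}(u_\lambda,K)^2$ for all large $\lambda$. Iterating the first bound shows that $I$ decays faster than any power of $\lambda$. The second bound gives
$$h(\theta\lambda)-h(\lambda)\lesssim\lambda^{-1}\log\lambda.$$
Summing this over the points $\theta^{-k}\lambda$, $k\ge1$, and using $h\to0$, we get $h(\lambda)\lesssim\lambda^{-1}\log\lambda$. Thus $I$ is bounded below by a power of $\lambda$, a contradiction.

So $\operatorname{dist}(u_\lambda,K)/\|u_\lambda\|\to0$ along a sequence, and the normalized vectors $P_Ku_\lambda$ concentrate at $z$. The hypotheses are symmetric in $D$ and $D^\dagger$, which gives the last statement. ∎

### 4.2 Construction of the realization

In this subsection we represent a given lift of $[D]$ by an auxiliary cycle, and build a boundary condition from that cycle.

An essentially unitary operator $V$ that intertwines two representations of $C(\overline\Omega)$ modulo compact operators defines a class $[V]\in K^0(C(\overline\Omega))$. Composition of such operators adds their classes [18, Chapter 8].

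Fix $x\in K^0(C(\overline\Omega))$ restricting to $[D]$. Then $\partial[D]=0$ by (1.1).

**Lemma 4.2.** *There are points $y_i\in\partial\Omega$, $i\ge1$, and a partial isometry $U\colon\ell^2\to\mathcal H_1$ with the following properties, where $d_a=\operatorname{diag}(a(y_i))$.*

1. *$\operatorname{Ker}U$ is finite-dimensional, and $\operatorname{Ran}U\subseteq K^\dagger\cap\operatorname{Ran}D_{\max}$.*
2. *The operator $V=(F,U)\colon\mathcal H_0\oplus\ell^2\to\mathcal H_1$ is essentially unitary, $V(a\oplus d_a)\sim aV$ for all $a\in C(\overline\Omega)$, and $[V]=x$.*

*Proof.* The Busby invariant on $K^\dagger$ is unital. It is injective by Lemma 4.1, and its class is zero by (3.1). By the Brown-Douglas-Fillmore theorem [8], such an invariant is diagonal modulo compact operators. That is, there are points $y_i$ and a unitary $U\colon\ell^2\to K^\dagger$ with $aU\sim Ud_a$.

We have $F^*F\sim1$ and $FF^*\sim1-P_{K^\dagger}$, and $\operatorname{Ran}F$ is orthogonal to $K^\dagger$. So $V=(F,U)$ is essentially unitary. It intertwines the representations modulo compact operators by (4.3). Since $d$ vanishes on $C_0(\Omega)$, the class $[V]$ restricts to $[D]$.

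By (1.1), $x-[V]$ is the image of a class in $K^0(C(\partial\Omega))$. The representation $d$ of $C(\partial\Omega)$ is ample. By Voiculescu's theorem [18], that class is therefore represented by an essentially unitary operator $U'$ on $\ell^2$ that commutes with $d$ modulo compact operators. Replacing $U$ by $UU'$, we obtain $[V]=x$.

Finally, $\operatorname{Ran}D_{\max}$ has finite codimension. So a compact perturbation makes $U$ a partial isometry satisfying 1. ∎

Fix a finite set $\mathcal S$ of real smooth functions that separates the points of $\overline\Omega$. The next lemma chooses solutions of $Du=Uc$ so that the resulting domain is exactly invariant under $S_p$-perturbations of these functions.

**Lemma 4.3.** *There are compact operators $W\colon\ell^2\to\mathcal H_0$ and $\Gamma\colon\ell^2\to\ell^2$, with $\Gamma$ diagonal, positive and injective, such that:*

1. *$\operatorname{Ran}W\subseteq\operatorname{Dom}D_{\max}$ and $D_{\max}W=U$;*
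2. *$G=(L,W)\colon\mathcal H_0\oplus\ell^2\to\mathcal H_0$ is injective;*
3. *for each $a\in\mathcal S$ there are $k_a,k_a'\in S_p(\mathcal H_0)$ with*
$$(a+k_a)L=L(a+k_a'),\qquad(a+k_a)W=Wd_a.$$

*Proof.* Let $R\colon\mathcal H_1\to K^\perp$ be the generalized inverse of $D_{\max}$. It is the adjoint of the generalized inverse of $D^\dagger_{\min}$, so it lies in $S_p$.

Let $q_0=1$. Choose projections $q_l$ onto successively smaller tails of $\ell^2$ such that $\|RUq_l\|_p\le4^{-l}$ for $l\ge1$. Put
$$\Gamma=\sum_{l\ge0}2^{-l}(q_l-q_{l+1}),\qquad Z=\sum_{l\ge0}2^lRU(q_l-q_{l+1}).$$
Then $Z\in S_p$, $\operatorname{Ran}Z\subseteq K^\perp$ and $Z\Gamma=RU$.

Using Lemma 4.1 and the compactness of $L$, choose inductively an orthonormal family $(u_{il})_{i,l\ge1}$ in $K$ such that
$$\|(a-a(y_i))u_{il}\|+\|Lu_{il}\|\le2^{-i-l}\qquad(a\in\mathcal S).$$
The isometries $B^{(l)}\colon\ell^2\to K$ given by $e_i\mapsto u_{il}$ have mutually orthogonal ranges. They satisfy $\|aB^{(l)}-B^{(l)}d_a\|_p\le2^{-l}$ and $\|LB^{(l)}\|\le2^{-l}$.

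We now select a subsequence $B_1,B_2,\dots$ of these isometries. Suppose $B_1,\dots,B_{j-1}$ have been chosen. For each $a\in\mathcal S$, take a finite rank operator $T_{a,j}$ with range in $\operatorname{Ran}L$ such that
$$\Big\|aZ-Zd_a+\sum_{i<j}2^{-i}(aB_i-B_id_a)-T_{a,j}\Big\|_p\le4^{-j}.$$
Put $X_{a,j}=T_{a,j}-T_{a,j-1}$, where $T_{a,0}=0$. Then choose $B_j$ so far along the sequence that, for all $a\in\mathcal S$,
$$\|aB_j-B_jd_a\|_p\le4^{-j},\qquad\|LB_j\|\big(1+\|L^{-1}X_{a,j}\|_p\big)\le4^{-j}.$$

Define
$$W'=Z+\sum_{j\ge1}2^{-j}B_j,\qquad W=W'\Gamma.$$
The operator $W-RU$ takes values in $K$, which proves 1.

Orthogonality gives $B_j^*W'=2^{-j}$. If $Lf+Wc=0$, then $2^{-j}\Gamma c=-(LB_j)^*f$, so $\|\Gamma c\|\le2^{-j}\|f\|$ for every $j$. Hence $c=0$, and then $f=0$. This proves 2.

By construction, $\|X_{a,j}\|_p\lesssim4^{-j}$ and $\sum_jX_{a,j}=aW'-W'd_a$. So the series
$$k_a=-\sum_j2^jX_{a,j}B_j^*,\qquad L^{-1}k_aL=-\sum_j2^j(L^{-1}X_{a,j})(LB_j)^*$$
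both converge in $S_p$, and $k_aW'=W'd_a-aW'$. Since $\Gamma$ commutes with $d_a$, we get $(a+k_a)W=Wd_a$. Finally, $k_a'=L^{-1}(a+k_a)L-a$ lies in $S_p$ by (4.3). ∎

### 4.3 The class of the realization

It remains to show that the boundary condition defined by $W$ is admissible and has class $x$.

*Proof of Theorem 1.3.* Put $\mathcal G=\mathcal H_0\oplus\ell^2$, with the representation $\rho(a)=a\oplus d_a$. Let $D_e$ be the restriction of $D_{\max}$ to $\operatorname{Ran}G$. It extends $D_{\min}$ and satisfies $D_eG=V$.

Let $\Theta=G^*G+V^*V$. The operator $V^*V=(1-L^2)\oplus U^*U$ differs from $1$ by an element of $S_p$. So $\Theta\sim1$. Since $\Theta$ is positive and injective, it is invertible.

The graph norm of $Gz$ equals $\|\Theta^{1/2}z\|$. Therefore $D_e$ is closed, and
$$\Phi=(1+D_e^*D_e)^{1/2}G\Theta^{-1/2}\colon\mathcal G\to\mathcal H_0$$
is unitary. It follows that $\Phi$ is the polar part of $G\Theta^{-1/2}$, and that
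$$F_e=V\Theta^{-1/2}\Phi^*\sim V\Phi^*.\tag{4.4}$$
By Lemma 4.2, it suffices to show that $\Phi\rho(a)\sim a\Phi$ for all $a$ and that $[\Phi]=0$. We obtain both from one homotopy.

For $s\in[0,1]$, put $\Theta_s=(1-s)\Theta+s$ and
$$G_s=\begin{pmatrix}L&(1-s)W\\0&s\Gamma\end{pmatrix}\Theta_s^{-1/2}\colon\mathcal G\to\mathcal G.$$
This is a norm continuous path of injective compact operators. The closure of the range of $G_s$ is $\mathcal G$ for $s>0$ and $\mathcal H_0$ for $s=0$.

Let $\Phi_s$ be the polar part of $G_s$. Then $\Phi_0=\Phi$, and $\Phi_1=1$ because $G_1$ is positive. The isometries $\Phi_s$ are strongly continuous, since $\Phi_s|G_s|=G_s$ and $|G_s|$ is norm continuous with dense range. For $f\in\mathcal H_0$, the path $\Phi_s^*f$ is weakly continuous with constant norm, so it is continuous. Consequently, $\Phi_s^*k\Phi_s$ is continuous in $S_p$ for each $k\in S_p(\mathcal H_0)$.

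Fix $a\in\mathcal S$ and put
$$x'=(a+k_a)\oplus d_a,\qquad\tilde a=(a+k_a')\oplus d_a,\qquad x_s=\Theta_s^{1/2}\tilde a\,\Theta_s^{-1/2}.$$
Lemma 4.3 gives $x'G_s=G_sx_s$ and $(a+k_a)G=G\tilde a$. The latter implies
$$\Theta\tilde a-\tilde a^*\Theta=G^*(k_a-k_a^*)G+\big(V^*V\tilde a-\tilde a^*V^*V\big)\in S_p.$$
Hence
$$x_s-x_s^*=\Theta_s^{-1/2}(\Theta_s\tilde a-\tilde a^*\Theta_s)\Theta_s^{-1/2}$$
is continuous in $S_p$. For $y_s=\Phi_s^*x'\Phi_s$, the path $y_s-y_s^*=\Phi_s^*(k_a-k_a^*)\Phi_s$ is also continuous in $S_p$. By Lemma 2.5, so is $y_s-x_s$. Therefore
$$\Phi_s^*\rho(a)\Phi_s-\rho(a)=(y_s-x_s)-\Phi_s^*k_a\Phi_s+(x_s-\rho(a))$$
is a norm continuous path of compact operators.

The range of $\Phi_s$ reduces $\rho$, so $\Phi_s^*\rho(\cdot)\Phi_s$ is a unital representation. Since $\mathcal S$ and $1$ generate $C(\overline\Omega)$, the previous conclusion holds for every $a\in C(\overline\Omega)$. At $s=0$ it gives $\Phi\rho(a)\sim a\Phi$.

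The pairs $(\Phi_s^*\rho\Phi_s,\rho)$ thus form a homotopy of Cuntz pairs [20, Chapter 4]. At $s=0$ the pair represents $[\Phi]$ up to sign, and at $s=1$ it is degenerate. So $[\Phi]=0$. By (4.4), $D_e$ is admissible and $[D_e]=[V]-[\Phi]=x$. ∎

**Example 4.4.** Theorem 1.3 fails for general open sets. Let $M=S^2\times S^2$. Let $D_k$ be its Dolbeault-Dirac operator twisted by the pullback of $\mathcal O(k)$ from the second factor, and put $D=D_0\oplus D_{-1}^\dagger$. By Riemann-Roch, $[D]_M=[S^2]\times[y]$ for any point $y\in S^2$.

Let $B\subseteq S^2$ be an open disc and $\Omega_0=B\times S^2$. On $\Omega_0$ we have $\partial[D]=[\partial B]\times[y]\ne0$, so there is no admissible realization.

Now let $\Omega=B\times(S^2\setminus\{y\})$. This set misses $S^2\times\{y\}$, so $[D]_\Omega=0$ and hence $\partial[D]_\Omega=0$. However, the removed set has codimension two, so $H^1_0(\Omega)=H^1_0(\Omega_0)$. Thus $\Omega$ and $\Omega_0$ have the same closure and the same realizations, and none of these is admissible.
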